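\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\dia}{{\rm diag\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\stm}[1]{\vspace{4mm}\noindent{\bf #1.}}
\newcommand{\prf}[1]{\vspace{3mm}\noindent{\em #1}.}
\newcommand{\done}{\hfill$\blacksquare$\vspace{4mm}}

\begin{document}

\begin{center}
{\Large\bf Pseudospectra Determine Almost Every Matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\noindent{\bf Abstract}

We show that if a real or complex $n$-by-$n$ matrix $A$ lies outside a certain proper algebraic set, then every matrix of the same size over the same field with the pseudospectra of $A$ is unitarily similar to $A$ or to $A^T$. Hence pseudospectra determine the norm behavior of almost every matrix. Two pseudospectra, at almost any pair of levels, already suffice, whereas for $n\ge4$ one does not. For exceptional matrices the failure is unbounded: even if $A-zI$ and $B-zI$ have the same singular values for all $z$, the ratio $\|p(A)\|/\|p(B)\|$ can be of order $n^{1/4}$ for a polynomial $p$. The proofs rest on B\'ezout's theorem, used in the manner of Gau and Wu, together with a dimension count and a comparison of cross ratios.

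\vspace{5mm}

\noindent\emph{AMS Subject Classification}: 15A18, 15A60, 47A10\\
\emph{Keywords}: Pseudospectrum; norm behavior; unitary similarity; determinantal polynomial.

\vspace{8mm}

Let $s_1(X)\ge\cdots\ge s_n(X)$ be the singular values of an $n$-by-$n$ matrix $X$, and let $\|X\|=s_1(X)$. For $\eps>0$, the \emph{$\eps$-pseudospectrum} of $A$ is
\[
\sigma_\eps(A)=\{z\in\C: s_n(A-zI)<\eps\}.
\]
These sets are a standard tool for estimating powers, exponentials and other functions of nonnormal matrices \cite{TE}. Greenbaum and Trefethen \cite{GT} asked whether they determine the \emph{norm behavior} of $A$, that is, the numbers $\|p(A)\|$ for all complex polynomials $p$, and gave a counterexample. Later examples show that the growth of powers can differ widely \cite{R}, and that simple eigenvalues do not help \cite{RR}.

Fortier Bourque and Ransford \cite{FR} studied a stronger hypothesis. They say that $A$ and $B$ have \emph{super-identical pseudospectra} if $s_j(A-zI)=s_j(B-zI)$ for all $j$ and $z$. For $n\le3$ this forces $B$ to be unitarily similar to $A$ or $A^T$, but for $n=4$ it does not even give $\|A^2\|=\|B^2\|$. For general $n$ they proved, by invariant theory, that there is an integer $m(n)$ such that, outside a null set, any $m(n)$ matrices with super-identical pseudospectra include two unitarily similar ones. Further results are in \cite{AGV,BCS,RW}. To our knowledge, it has remained open whether the pseudospectra of a typical matrix, even in the super-identical sense, determine its norm behavior when $n\ge 4$.

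We answer this question. Throughout, $n\ge2$ and $\F$ is $\RR$ or $\C$. A statement holds for \emph{generic} $A\in M_n(\F)$ if it holds off the zero set of some nonzero polynomial in the real coordinates of $A$. It then holds on a dense open set of full measure.

\stm{Theorem 1} \emph{For generic $A\in M_n(\F)$ and every $B\in M_n(\F)$, the following are equivalent}:

(a) \emph{$\sigma_\eps(A)=\sigma_\eps(B)$ for all $\eps>0$},

(b) \emph{$A$ and $B$ have super-identical pseudospectra},

(c) \emph{$\|p(A)\|=\|p(B)\|$ for all complex polynomials $p$}, \emph{and}

(d) \emph{$B$ is unitarily similar to $A$ or to $A^T$}.

\vspace{4mm}

No genericity is required of $B$. The examples cited above show that it cannot be dropped for $A$. The theorem also gives the best value of the integer $m(n)$.

\stm{Corollary 2} \emph{For generic $A$, among any three $n$-by-$n$ matrices over $\F$ with the pseudospectra of $A$, two are unitarily similar. For $n\ge3$, three cannot be replaced by two, even for super-identical pseudospectra}.

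\prf{Proof} The first assertion follows from (d). For the second, let $N=(E_{12}+2E_{23})\oplus0_{n-3}$, where the $E_{ij}$ are matrix units. The unitary invariant $\tr(AA^*A^2A^{*2})$ equals $4$ at $N$ and $16$ at $N^T$. Hence a generic $A$ is not unitarily similar to $A^T$, although the two satisfy (b). \done

In practice one sees only a few pseudospectra. The next result says how many are needed.

\stm{Theorem 3} (a) \emph{Let $\eps>0$. For generic $A\in M_n(\F)$, the matrices $B\in M_n(\F)$ with $\sigma_\eps(B)=\sigma_\eps(A)$ fall into finitely many unitary similarity classes}.

(b) \emph{Let $0<\eps_1<\eps_2$, with $\eps_2/\eps_1$ outside a finite set that depends only on $n$ and $\F$. For generic $A\in M_n(\F)$, every $B\in M_n(\F)$ with $\sigma_{\eps_1}(B)=\sigma_{\eps_1}(A)$ and $\sigma_{\eps_2}(B)=\sigma_{\eps_2}(A)$ is unitarily similar to $A$ or to $A^T$}.

(c) \emph{For every $\eps>0$, there is a nonempty open set of matrices $A\in M_n(\F)$ for which the number of classes in} (a) \emph{is at least $2^{(n-1)(n-2)/2}$}.

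\vspace{4mm}

By (c) and Theorem 1, when $n\ge4$ a single pseudospectrum fails to determine the norm behavior on an open set of matrices.

Our last theorem concerns the exceptional matrices. Let $c(n)$ be the least constant such that $\|p(A)\|\le c(n)\|p(B)\|$ for all $p$ whenever the $n$-by-$n$ matrices $A$ and $B$ have super-identical pseudospectra. Ransford and Walsh \cite{RW} improved the earlier bound $\sqrt n$ to $c(n)\le\sqrt{n-2}$ for $n\ge4$, which is sharp for $n=4$. We know of no earlier lower bound that grows with $n$. We show that no dimension-free estimate exists.

\stm{Theorem 4} \emph{For $n\ge4$, we have $c(n)\ge(\lfloor\sqrt n\rfloor-1)^{1/2}$}.

\vspace{4mm}

Our starting point is the argument by which Gau and Wu \cite{GW} recover the Kippenhahn polynomial of a matrix from its higher-rank numerical ranges. A boundary arc records one ordered eigenvalue of a Hermitian family, and B\'ezout's theorem turns that arc into a factor of the determinant of the family. We apply this idea to the family $(A-zI)(A-zI)^*$. For $n$-by-$n$ complex matrices $X$ and $Y$, put
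\[
q_{X,Y}(z,w,t)=\det\big((X-zI)(Y-wI)+tI\big),\qquad q_A=q_{A,A^*}.
\]
Then
\begin{equation}\label{sing}
q_A(z,\bar z,-\eps^2)=\prod_{j=1}^n\big(s_j(A-zI)^2-\eps^2\big),
\end{equation}
so condition (b) of Theorem 1 says exactly that $q_A=q_B$. Most of the work lies in passing from $q_A$ back to $A$, a step that has no counterpart in \cite{GW}. For this we use the entrywise product $G\circ G^{-T}$. It is the relative gain array studied in \cite{JS}, and it was linked to norm behavior in \cite{VT}.

We shall use the following standard facts (cf. \cite{S} for the first two and \cite{BCR} for the third).

(i) (B\'ezout) Two curves in $\mathbb{P}^1\times\mathbb{P}^1$ of bidegrees $(a,b)$ and $(c,d)$ with no common component meet in $ad+bc$ points, counted with multiplicity.

(ii) For a dominant morphism $U\to V$ of irreducible complex varieties, the fibers over a nonempty Zariski open subset of $V$ have pure dimension $\dim U-\dim V$. Images of constructible sets are constructible, and a Zariski dense constructible subset of an irreducible variety contains a nonempty Zariski open set.

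(iii) A set defined by a first-order formula in real polynomial inequalities is semialgebraic. A semialgebraic set of measure zero lies in the zero set of a nonzero polynomial.

(iv) If $S^{-1}AS=B$ and $S^{-1}A^*S=B^*$, then $A$ and $B$ are unitarily similar. Indeed, $SS^*$ commutes with $A$, so $S$ can be replaced by the unitary factor of its polar decomposition.

\vspace{3mm}

It is convenient to treat $A$ and $A^*$ as separate variables. For $\F=\C$, let $\cW$ be the space of all pairs $(X,Y)$ of complex $n$-by-$n$ matrices, let $\cG=GL_n(\C)$, and let $\cO$ be the affine space of complex matrices whose row and column sums all equal $1$. For $\F=\RR$, let $\cW$ consist of the complex pairs $(X,X^T)$, and let $\cG$ and $\cO$ consist of the symmetric members of the sets just defined. In both cases $\{(A,A^*):A\in M_n(\F)\}$ is a real form of $\cW$. Hence a property that holds on a nonempty Zariski open subset of $\cW$ holds for generic $A$.

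Call $(\lambda,\mu)\in\C^n\times\C^n$ \emph{admissible} if each of $\lambda$ and $\mu$ has distinct entries and, when $\F=\RR$, also $\mu=\lambda$. Write $\Lambda=\dia\lambda$ and $M=\dia\mu$. If both matrices of a pair in $\cW$ have distinct eigenvalues, then the pair has the form $(S\Lambda S^{-1},TMT^{-1})$, with $T=S^{-T}$ when $\F=\RR$. It is therefore simultaneously similar to
\[
(\Lambda,\,GMG^{-1}),\qquad G=S^{-1}T\in\cG,
\]
and every $G\in\cG$ occurs in this way. Replacing $G$ by $D_1GD_2$, with $D_1$ and $D_2$ invertible and diagonal, gives a similar pair. Transposing both matrices replaces $G$ by $G^{-T}$. We write $q[\lambda,\mu,G]$ for the polynomial of the pair $(\Lambda,GMG^{-1})$, and we put
\[
O(G)=G\circ G^{-T},\qquad m_{IJ}(G)=\det G[I,J]\,\det G^{-T}[I,J],
\]
where $I$ and $J$ are index sets of equal size. Finally, $P(z)=\det(zI-X)$ and $Q(w)=\det(wI-Y)$ denote the characteristic polynomials of a pair $(X,Y)$.

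Our first lemma describes the polynomial at a single level $t$.

\stm{Lemma 5} (a) \emph{For $(X,Y)\in\cW$ and fixed $t$},
\[
q_{X,Y}(z,w,t)=P(z)Q(w)+\frac tnP'(z)Q'(w)+R(z,w),
\]
\emph{where $R$ has degree at most $n-2$ in each variable. If $\F=\RR$, then $P=Q$ and $R$ is symmetric}.

(b) \emph{Let $(\lambda,\mu)$ be admissible, and put $u_I=\prod_{i\in I}(z-\lambda_i)^{-1}$ and $v_J=\prod_{j\in J}(w-\mu_j)^{-1}$. Then}
\begin{equation}\label{expand}
q[\lambda,\mu,G]=P(z)Q(w)\sum_{k=0}^nt^k\sum_{|I|=|J|=k}m_{IJ}(G)\,u_Iv_J.
\end{equation}

(c) \emph{The matrix}
\[
\Omega_t(\lambda,\mu,G)=\left[\frac{q[\lambda,\mu,G](\lambda_i,\mu_j,t)}{t\,P'(\lambda_i)Q'(\mu_j)}\right]_{i,j=1}^n
\]
\emph{is a polynomial in $t$, lies in $\cO$, and equals $O(G)$ at $t=0$. For fixed $\lambda,\mu$ and $t\ne0$, it is the image of $R$ under an affine bijection from the space of polynomials $R$ described in} (a) \emph{onto $\cO$}.

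\prf{Proof} We have
\[
q_{X,Y}=P(z)Q(w)\det\big(I+t(wI-Y)^{-1}(zI-X)^{-1}\big).
\]
Letting $w\to\infty$ gives $q_{X,Y}=PQ+tP'(z)w^{n-1}+O(w^{n-2})$, and the same holds with the variables exchanged. This proves the degree bounds in (a). If $Y=X^T$, then transposing the matrix in the definition of $q_{X,Y}$ interchanges $z$ and $w$, so $R$ is symmetric.

For (b), expand the last determinant in principal minors and apply the Cauchy--Binet formula.

For (c), note that $q[\lambda,\mu,G]$ vanishes at $(\lambda_i,\mu_j,0)$, and that by (\ref{expand}) its $t$-derivative there is $P'(\lambda_i)Q'(\mu_j)O(G)_{ij}$. By (a),
\[
(\Omega_t)_{ij}=\frac1n+\frac{R(\lambda_i,\mu_j)}{t\,P'(\lambda_i)Q'(\mu_j)}.
\]
Lagrange interpolation gives $\sum_if(\lambda_i)/P'(\lambda_i)=0$ whenever $\deg f\le n-2$. So the row and column sums of $\Omega_t$ equal $1$. The map $R\mapsto\Omega_t$ is injective, and both spaces have dimension $(n-1)^2$ for $\F=\C$ and $n(n-1)/2$ for $\F=\RR$. \done

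We next examine the map $O$ near the identity. Let $\cS\subset\cG$ be the set of positive definite matrices in $M_n(\F)$ with unit diagonal and positive first row. Let $\cH$ be the set of Hermitian matrices in $M_n(\F)$ with row sums $1$. It is a real form of $\cO$, and $O$ maps $\cS$ into $\cH$.

\stm{Lemma 6} \emph{Let $r=2^{(n-1)(n-2)/2}$. There are distinct $G_1,\dots,G_r\in\cS$ with $O(G_1)=\cdots=O(G_r)$, at each of which $O:\cS\to\cH$ has invertible differential. In particular, $O:\cG\to\cO$ has surjective differential at $G_1$}.

\prf{Proof} As affine coordinates of $H\in\cH$ we take ${\rm Re}\,H_{1j}$ for $j\ge2$ and $H_{ij}$ for $2\le i<j$. The row sums determine the remaining entries. For $a_j>0$, $x_{ij}\in\F$ and small $\delta>0$, define $G\in\cS$ by
\[
G_{1j}=\delta a_j\quad(j\ge2),\qquad G_{ij}=\delta^2x_{ij}\quad(2\le i<j).
\]
The Neumann series for $G^{-1}$ gives
\[
O(G)_{1j}=-\delta^2a_j^2+O(\delta^3),\qquad
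O(G)_{ij}=\delta^4x_{ij}(a_ia_j-\overline{x_{ij}})+O(\delta^5).
\]
Divide these coordinates by $-\delta^2$ and $\delta^4$, respectively. The resulting map $\psi_\delta(a,x)$ is real analytic in $(\delta,a,x)$ up to $\delta=0$, and
\[
\psi_0(a,x)=\big(a_j^2,\ x_{ij}(a_ia_j-\overline{x_{ij}})\big).
\]
At the $r$ points with all $a_j=1$ and all $x_{ij}\in\{1/3,2/3\}$, the map $\psi_0$ takes the same value. Its differential at these points is block triangular. It is invertible because the map $\xi+i\eta\mapsto\xi-\xi^2-\eta^2+i\eta$ has Jacobian $1-2\xi$, and likewise for its restriction to $\eta=0$. By the implicit function theorem, these $r$ nondegenerate solutions persist for small $\delta>0$.

Finally, the image of the complex differential at $G_1$ contains a real form of the tangent space of $\cO$, so it is the whole tangent space. \done

We come to the step modeled on \cite{GW}. Call $(A,\eps)$ \emph{regular} if $A$ has distinct eigenvalues and the polynomial $q_A(\cdot,\cdot,-\eps^2)$ has no common zero in $\C^2$ with both of its partial derivatives.

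\stm{Lemma 7} \emph{If $(A,\eps)$ is regular, then $f=q_A(\cdot,\cdot,-\eps^2)$ is irreducible, and every $n$-by-$n$ matrix $B$ with $\sigma_\eps(B)=\sigma_\eps(A)$ satisfies $q_B(\cdot,\cdot,-\eps^2)=f$}.

\prf{Proof} The polynomial $f$ defines a curve of bidegree $(n,n)$ in $\mathbb{P}^1\times\mathbb{P}^1$. By Lemma 5 (a), the curve meets the lines $w=\infty$ and $z=\infty$ at the roots of $P$ and $Q$, respectively, and it misses $(\infty,\infty)$. These roots are simple, so the curve is nonsingular everywhere. Two nonconstant complementary factors of $f$ would have bidegrees $(a,b)$ and $(n-a,n-b)$ with $a(n-b)+b(n-a)>0$. By (i) they would have a common zero, which would be a singular point. Hence $f$ is irreducible.

The set $\sigma_\eps(A)$ is nonempty, bounded and open, so its boundary is infinite. Since singular values are continuous, $s_n(A-zI)=s_n(B-zI)=\eps$ at each boundary point $z$. By (\ref{sing}), $f$ and $q_B(\cdot,\cdot,-\eps^2)$ have infinitely many common zeros $(z,\bar z)$. So $f$ divides the latter polynomial by (i). Both have bidegree $(n,n)$ and leading term $z^nw^n$, and hence they are equal. \done

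\stm{Lemma 8} \emph{Let $\eps>0$. For generic $A\in M_n(\F)$, the pair $(A,\eps)$ is regular, and the matrices $B\in M_n(\F)$ with $q_B(\cdot,\cdot,-\eps^2)=q_A(\cdot,\cdot,-\eps^2)$ fall into finitely many unitary similarity classes}.

\prf{Proof} Let $\cY$ be the affine space of triples $(P,Q,R)$, with $P$ and $Q$ monic of degree $n$, subject to the conditions in Lemma 5 (a). Its dimension is $n^2+1$ for $\F=\C$ and $n(n+1)/2$ for $\F=\RR$. For $t\ne0$, let $\Theta_t:\cW\to\cY$ send a pair to its triple. The triple and the polynomial $q_{X,Y}(\cdot,\cdot,t)$ determine each other.

Fix an admissible $(\lambda,\mu)$. By Lemmas 5 (c) and 6, the map $G\mapsto\Omega_t(\lambda,\mu,G)$ has surjective differential at $G_1$ when $t$ is small. Letting $(\lambda,\mu)$ vary as well and using Lemma 5 (c) again, we see that the image of $\Theta_t$ has interior. So $\Theta_t$ is dominant for small $t\ne0$. The identity
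\[
q_{\rho X,\rho Y}(\rho z,\rho w,\rho^2t)=\rho^{2n}q_{X,Y}(z,w,t)
\]
extends this to all $t\neq0$. From now on $t=-\eps^2$.

The triples whose curve has a singular point in $\C^2$ form a constructible set. A polynomial has only finitely many critical values, so this set contains only finitely many points of each line along which just the constant term of $R$ varies. By (ii) it is not Zariski dense. Since $\Theta_t$ is dominant, $(A,\eps)$ is regular for generic $A$.

By (ii), for generic $A$ the fiber of $\Theta_t$ through $(A,A^*)$ has pure dimension $n^2-1$ if $\F=\C$ and $n(n-1)/2$ if $\F=\RR$. The connected group $PGL_n(\C)$, respectively $SO_n(\C)$, has that same dimension and acts on the fiber by simultaneous conjugation. No pair in the fiber has a nontrivial common invariant subspace, since such a subspace would factor the irreducible polynomial of Lemma 7. By Schur's lemma, all stabilizers are finite. So every orbit is open and dense in an irreducible component of the fiber, and there are finitely many orbits. Now apply (iv). \done

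To separate these finitely many classes we let the eigenvalues move while $G$ stays fixed. The next lemma shows that this rules out everything but transposition. It is close in spirit to Loewy's theorem \cite{L} on matrices with equal principal minors, but it needs only minors of order at most two.

\stm{Lemma 9} \emph{There is a nonempty Zariski open set $\cG_0\subset\cG$ on which $O(G)$ has no zero entry and which has the following property. If $G\in\cG_0$, $G'\in\cG$ and $q[\lambda,\mu,G']=q[\lambda,\mu,G]$ for all admissible $(\lambda,\mu)$, then $G'=D_1GD_2$ or $G'=D_1G^{-T}D_2$ for some diagonal matrices $D_1$ and $D_2$}.

\prf{Proof} Write $K=G^{-T}$ and $K'=G'^{-T}$. For rows $i\ne i'$ and columns $j\neq j'$, consider the cross ratio
\[
\chi(G)=\frac{G_{ij}G_{i'j'}}{G_{ij'}G_{i'j}}.
\]
Let $\cG_0$ consist of those $G$ for which $G$ and $K$ have no zero entry and, if $n\ge3$, $\chi(G)\ne\chi(K)$ for every choice of rows and columns.

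We check that each of these Zariski open conditions is met by some symmetric matrix. If $C$ is the adjacency matrix of a connected graph and $\delta>0$ is small, then $(I-\delta C)^{-1}$ has positive entries. The complete graph takes care of the first condition. For a given cross ratio we may assume $i\neq j'$, after interchanging the two columns if necessary. Take the complete graph with the edge $\{i,j'\}$ removed, which is connected for $n\ge3$. For $G=I-\delta C$ we get
\[
G_{ij}G_{i'j'}K_{ij'}K_{i'j}\ne0=G_{ij'}G_{i'j}K_{ij}K_{i'j'}.
\]
Since $\cG$ is irreducible, $\cG_0$ is nonempty.

Let $G$ and $G'$ be as in the statement, and put $\Delta_{IJ}=m_{IJ}(G')-m_{IJ}(G)$. Lemma 5 (c) gives $O(G')=O(G)$. We claim that also $\Delta_{IJ}=0$ whenever $|I|=|J|=2$. Fix $z\ne w$. By (\ref{expand}),
\[
\sum_{|I|=|J|=2}\Delta_{IJ}u_Iv_J=0
\]
for all admissible $(\lambda,\mu)$. If $\F=\C$, the quantities $u_i$ and $v_j$ vary independently, and the claim follows.

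If $\F=\RR$, then $\mu=\lambda$ and $\Delta_{IJ}=\Delta_{JI}$. The functions $1,u_i,v_i$ of $\lambda_i$ are linearly independent, and $u_iv_i=(u_i-v_i)/(w-z)$. We may therefore compare coefficients in the basis of products that take one of $1,u_i,v_i$ for each $i$. Products involving four indices give $\Delta_{IJ}=0$ for disjoint $I$ and $J$. Those involving two indices give $\Delta_{II}=0$. For distinct $i,j,k$, put $d_i=\Delta_{\{i,j\}\{i,k\}}$, and define $d_j$ and $d_k$ in the same way. The coefficient of $u_iu_jv_k$ gives $d_i+d_j=0$. Similarly $d_j+d_k=d_k+d_i=0$, so all three vanish. This proves the claim.

For $I=\{i,i'\}$ and $J=\{j,j'\}$, we have
\[
\chi(G)\chi(K)=\chi(O(G)),\qquad
\big(\chi(G)-1\big)\big(\chi(K)-1\big)=\frac{m_{IJ}(G)}{O(G)_{ij'}O(G)_{i'j}}.
\]
The same formulas hold for $G'$. Thus $\chi(G')$ and $\chi(K')$ have the same product and sum as $\chi(G)$ and $\chi(K)$, and so $\chi(G')$ equals $\chi(G)$ or $\chi(K)$.

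The same alternative holds for all $(I,J)$. For $n=2$ there is nothing to check. For $n\ge3$, fix two rows and three columns $j,j',j''$. For any matrix without zero entries, the cross ratios for the column pairs $(j,j')$, $(j',j'')$ and $(j'',j)$ have product $1$. So if two of these cross ratios of $G'$ agree with those of $G$, then so does the third, and likewise for $K$. As $\chi(G)\ne\chi(K)$, all three follow the same alternative. The same is true for three rows and two columns. Any two pairs $(I,J)$ are joined by a chain of changes of one index, which proves the assertion.

Hence the entrywise quotient of $G'$ by $G$, or by $K$, has all cross ratios equal to $1$. It therefore has rank one, as required. \done

\stm{Lemma 10} \emph{For generic $A\in M_n(\F)$, every $B\in M_n(\F)$ with $q_B=q_A$ is unitarily similar to $A$ or to $A^T$}.

\prf{Proof} Call $(X,Y)\in\cW$ \emph{ambiguous} if some pair in $\cW$ has the same polynomial $q$ but is simultaneously similar to neither $(X,Y)$ nor $(X^T,Y^T)$. The ambiguous pairs form a constructible set. By (iv), it is enough to show that this set is not Zariski dense.

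By Lemma 6, the map $O:\cG\to\cO$ is dominant. By (ii), we may shrink $\cG_0$ so that the fiber of $O$ through each $G\in\cG_0$ has pure dimension $2n-1$ if $\F=\C$ and $n$ if $\F=\RR$. Fix $G\in\cG_0$. Its fiber is invariant under $G'\mapsto D_1G'D_2$, where $D_1=D_2$ in the real case. No matrix in the fiber has a zero entry, so every orbit has the dimension of the fiber. Hence there are finitely many orbits. Choose representatives $G^{(1)},\dots,G^{(l)}$ of those orbits whose members have neither the form $D_1GD_2$ nor the form $D_1G^{-T}D_2$. By Lemma 9, each equation
\[
q[\lambda,\mu,G^{(\nu)}]=q[\lambda,\mu,G]
\]
defines a proper algebraic subset of the admissible $(\lambda,\mu)$.

Let $(\lambda,\mu)$ avoid these $l$ subsets, and suppose that a pair in $\cW$ has the polynomial $q[\lambda,\mu,G]$. Setting $t=0$ shows that its eigenvalues are given by $\lambda$ and $\mu$. So it is similar to $(\Lambda,G'MG'^{-1})$ for some $G'\in\cG$, and $O(G')=O(G)$ by Lemma 5 (c). By the choice of $(\lambda,\mu)$, the matrix $G'$ is not in the orbit of any $G^{(\nu)}$. Therefore the pair is similar to $(\Lambda,GMG^{-1})$ or to its transpose. We have shown that, for each $G\in\cG_0$, pairs similar to $(\Lambda,GMG^{-1})$ are unambiguous for a nonempty Zariski open set of $(\lambda,\mu)$.

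Suppose now that the ambiguous pairs were Zariski dense. By (ii) they would contain a nonempty Zariski open set. Its preimage under the dominant map
\[
(\lambda,\mu,S,T)\mapsto(S\Lambda S^{-1},TMT^{-1}),
\]
with $T=S^{-T}$ in the real case, would be nonempty and Zariski open. We could then fix $S$ and $T$ with $S^{-1}T\in\cG_0$ such that the pair is ambiguous for a nonempty Zariski open set of $(\lambda,\mu)$. This contradicts the preceding paragraph. \done

The first two theorems now follow.

\prf{Proof of Theorem $1$} Singular values are unchanged by unitary similarity and by transposition, so (d) implies (b) and (c). Clearly (b) implies (a).

Assume (c), and let $z$ be an eigenvalue of neither matrix. Choose $p$ such that $(\zeta-z)p(\zeta)\equiv1$ modulo the product of the two characteristic polynomials. Then $p(A)=(A-zI)^{-1}$ and $p(B)=(B-zI)^{-1}$, so $s_n(A-zI)=s_n(B-zI)$. By continuity this holds for all $z$, which gives (a).

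Finally, assume (a). Fix any $n-1$ distinct positive numbers $\eps_k$. By Lemma 8, all the pairs $(A,\eps_k)$ are regular for generic $A$. By Lemma 7, $q_A-q_B$ vanishes identically at each $t=-\eps_k^2$. By Lemma 5 (a), the characteristic polynomials then agree, so $q_A-q_B$ also vanishes at $t=0$. Its degree in $t$ is at most $n-1$, and hence $q_A=q_B$. Lemma 10 yields (d). \done

Note that this proof uses only $n-1$ pseudospectra, at arbitrarily prescribed levels.

\prf{Proof of Theorem $3$} Part (a) follows from Lemmas 7 and 8.

(b) Since $\sigma_{\rho\eps}(\rho A)=\rho\,\sigma_\eps(A)$ for $\rho>0$, we may take $\eps_1=1$. Let $\mathcal{B}$ be the set of pairs $(A,\eps)$, $\eps>1$, for which some $B$ shares $\sigma_1$ and $\sigma_\eps$ with $A$ but is unitarily similar to neither $A$ nor $A^T$. Let $\mathcal{N}$ be the set of pairs $(A,\eps)$ that are not regular. Both sets are semialgebraic by (iii), and $\mathcal{N}$ has measure zero by Lemma 8 and Fubini's theorem.

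Let $A$ be generic. By (a), the matrices sharing $\sigma_1$ with $A$ lie in finitely many classes. Let $B_1,\dots,B_l$ represent those other than the classes of $A$ and $A^T$. By Lemma 10, $q_{B_\nu}\ne q_A$, so these two polynomials coincide at only finitely many levels $t$. By Lemma 7, there are only finitely many $\eps$ with $(A,\eps)\in\mathcal{B}\setminus\mathcal{N}$.

Thus $\mathcal{B}$ has measure zero, and by (iii) it lies in the zero set of a nonzero polynomial $\Psi(A,\eps)$. For all but finitely many $\eps$, the polynomial $\Psi(\cdot,\eps)$ is nonzero. This proves (b).

(c) For $G\in\cS$ and $\lambda\in\F^n$ with distinct entries, let
\[
A(\lambda,G)=G^{-1/2}\Lambda G^{1/2}.
\]
The pair formed by this matrix and its adjoint is similar to $(\Lambda,G\overline\Lambda G^{-1})$, so its polynomial is $q[\lambda,\bar\lambda,G]$. Also, $\Omega_t(\lambda,\bar\lambda,G)\in\cH$ for real $t$. The Gram matrix of the eigenvectors of $A(\lambda,G)$ is $G^{-1}$. So if $A(\lambda,G)$ and $A(\lambda,G')$ are unitarily similar, then $G'=D^*GD$ with $D$ diagonal, and the normalization in $\cS$ forces $G'=G$.

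Take $G_1,\dots,G_r$ from Lemma 6, and let $\lambda^0=(1,2,\dots,n)$. Apply the implicit function theorem to the equation
\[
\Omega_t(\lambda,\bar\lambda,G')=\Omega_t(\lambda,\bar\lambda,G)
\]
in the unknown $G'\in\cS$, at each of the points $(t,\lambda,G,G')=(0,\lambda^0,G_1,G_\nu)$. For all $(t,\lambda,G)$ near $(0,\lambda^0,G_1)$, we obtain $r$ distinct solutions $G'_\nu$, each near the corresponding $G_\nu$. For $t=-\eps^2$ with $\eps$ small, Lemma 5 (c) shows that $A(\lambda,G)$ and all the $A(\lambda,G_\nu')$ have the same polynomial $q(\cdot,\cdot,t)$.

Each of these matrices has the form $S\Lambda S^{-1}$ with $\|S\|\,\|S^{-1}\|$ uniformly bounded, and
\[
s_{n-1}(S\Lambda S^{-1}-zI)\ge\frac{\min_{i\ne j}|\lambda_i-\lambda_j|}{2\|S\|\,\|S^{-1}\|}\qquad(z\in\C).
\]
For small $\eps$ the right side exceeds $\eps$. By (\ref{sing}), the $\eps$-pseudospectrum is then exactly the set where $q(z,\bar z,-\eps^2)<0$. So these matrices share their $\eps$-pseudospectrum, and they represent at least $r$ classes.

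Simple eigenvalues and suitably normalized eigenvectors depend continuously on the matrix, and simple real eigenvalues of real matrices stay real. Hence every matrix in $M_n(\F)$ near $A(\lambda^0,G_1)$ is unitarily similar to some $A(\lambda,G)$ with $(\lambda,G)$ near $(\lambda^0,G_1)$. This proves (c) for small $\eps$, and scaling gives it for every $\eps$. \done

For Theorem 4 we need a supply of exceptional matrices. They are obtained by transposing one factor of a tensor product.

\stm{Lemma 11} \emph{Let $C$ and $E$ be $k$-by-$k$ matrices with $E$ of rank one, and let $X$ be $m$-by-$m$. Then $C\otimes I+E\otimes X$ and $C\otimes I+E\otimes X^T$ have super-identical pseudospectra}.

\prf{Proof} Write $E=bc^*$ and $A=C\otimes I+E\otimes X$. Put
\[
N=\begin{bmatrix}C-zI&-tI\\ I&C^*-wI\end{bmatrix},\quad
U=\begin{bmatrix}b&0\\0&c\end{bmatrix},\quad
V=\begin{bmatrix}c^*&0\\0&b^*\end{bmatrix},\quad
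\widehat X=X\oplus X^*.
\]
Then
\[
q_A=\det\begin{bmatrix}A-zI&-tI\\ I&A^*-wI\end{bmatrix}
=\det\big(N\otimes I+(U\otimes I)\widehat X(V\otimes I)\big).
\]
Whenever $N$ is invertible, this equals $(\det N)^m\det(I+\widehat X(\Gamma\otimes I))$, where $\Gamma=VN^{-1}U$ is a $2$-by-$2$ matrix. Replacing $X$ by $X^T$ replaces $\widehat X$ by $\widehat X^T$, and
\[
\det\big(I+\widehat X^T(\Gamma\otimes I)\big)=\det\big(I+\widehat X(\Gamma^T\otimes I)\big).
\]
If $\Gamma_{12}\Gamma_{21}\ne0$, then $\Gamma^T=D\Gamma D^{-1}$ for a diagonal matrix $D$. Since $D\otimes I$ commutes with $\widehat X$, the last determinant equals $\det(I+\widehat X(\Gamma\otimes I))$. By continuity this identity holds for every $\Gamma$. So the two matrices have the same polynomial $q$. \done

It remains to exploit the familiar fact that transposing each block can change the norm of a block row by a large factor.

\prf{Proof of Theorem $4$} Let $m=\lfloor\sqrt n\rfloor$. Let $J$ be the $m$-by-$m$ matrix with ones on the superdiagonal and zeros elsewhere, and let $D_\rho=\dia(\rho,1,\dots,1)$ for $\rho>0$. For an $m$-by-$m$ matrix $X$, define
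\[
Z(X)=J\otimes I+E_{m1}\otimes X,\qquad Z_\rho(X)=(D_\rho\otimes I)\,Z(X)\,(D_\rho\otimes I)^{-1}.
\]
By Lemma 11, with $C=D_\rho JD_\rho^{-1}$ and $E=\rho^{-1}E_{m1}$, the matrices $Z_\rho(X)$ and $Z_\rho(X^T)$ have super-identical pseudospectra.

We have $Z(X)^m=I\otimes X$. For $0\le j<m$, the first block row of $Z(X)^j$ has $I$ in position $j+1$ and zeros elsewhere. Let
\[
p(\zeta)=\sum_{j=1}^{m-1}\zeta^{j(m+1)}.
\]
Then the first block row of $p(Z(X))$ is $[\,0\ \ X\ \ X^2\ \cdots\ X^{m-1}]$. Conjugation by $D_\rho\otimes I$ multiplies this row by $\rho$, while the other rows stay bounded as $\rho\to\infty$. Hence
\[
\lim_{\rho\to\infty}\rho^{-2}\,\|p(Z_\rho(X))\|^2=\Big\|\sum_{j=1}^{m-1}X^jX^{*j}\Big\|.
\]
Now take $X=D_\tau JD_\tau^{-1}$. As $\tau\to\infty$, we have $\tau^{-1}X^j\to E_{1,j+1}$ for $1\le j<m$. After division by $\tau^2$, the right side tends to $\|(m-1)E_{11}\|=m-1$ for $X$, and to $\|E_{22}+\cdots+E_{mm}\|=1$ for $X^T$. So the ratio $\|p(Z_\rho(X))\|/\|p(Z_\rho(X^T))\|$ comes arbitrarily close to $\sqrt{m-1}$.

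Adding a zero block of size $n-m^2$ to both matrices preserves super-identical pseudospectra. Since $p(0)=0$, it also preserves the two norms. \done

Two points are left open. We do not know whether the finite set of ratios in Theorem 3 (b) can be taken to be empty. Also, Theorem 4 and \cite{RW} place the growth of $c(n)$ between the orders $n^{1/4}$ and $n^{1/2}$, and we have not determined the exact order.

\end{document}
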